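\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}

\begin{document}

\title{Modulo Folding Does Not Hurt If and Only If\\ the Signal Is Predictable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-energy signal sampled above the Nyquist rate can be recovered from its samples reduced modulo any $\Delta>0$. This is done by predicting each sample from earlier ones, starting when the signal is too small to be folded. We show that for stationary signals neither the band limit nor the starting point is needed. An ergodic stationary Gaussian process is determined by its folded samples for every $\Delta>0$ if and only if its Kolmogorov--Szeg\H{o} prediction error $\sigma^2$ is zero. More precisely, the least mean squared error of unfolding lies between $\sigma^2-\Delta^2/12$ and $6(P+\Delta^2)\exp(-\kappa\Delta^2/\sigma^2)$, where $P$ is the power and $\kappa>0$ depends only on $P/\Delta^2$. The spectrum may be unbounded or singular. The upper bound holds for a class of sub-Gaussian signals that is closed under adding dithered quantization noise. For bounded spectral densities an explicit decoder attains the optimal exponent $1/8$. This gives distortion guarantees for modulo converters that assume no unfolded samples and are not conditioned on the absence of overload. The proof shows that a predictable, integer-valued, sub-Gaussian process carries too little information to be nonzero.
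\end{abstract}

\section{Introduction}

By the Shannon--Nyquist theorem, the samples $x_n=x(nT_s)$ determine a signal with spectrum in $[-W,W]$ when $T_s<1/2W$. A modulo analog-to-digital converter (ADC) does not keep these samples. It keeps $x_n^*$, the representative of $x_n+\Delta\ZZ$ in $[-\Delta/2,\Delta/2)$. Romanov and Ordentlich~\cite{ro19} showed that for decaying finite-energy signals this loses nothing, however small $\Delta$ is.

Their algorithm predicts $x_n$ from the samples already unfolded, and uses $x_n^*$ to correct the prediction. It needs a gap in the spectrum, to keep the prediction error below $\Delta/2$ at all times. It also needs decay, to supply unfolded samples from which to start. The input of a converter, however, is usually modeled as a stationary random process. Such a process does not decay, and once noise is added its spectrum has no gap. We therefore ask: \emph{which stationary signals can be recovered from their folded samples alone, and how accurately?}

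Let $X=\{X_n\}$ be a centered, ergodic, stationary Gaussian process of power $P$. Let $S$ be the density of the absolutely continuous part of its spectral measure, and let
\begin{equation}\label{eq:sigma}
\sigma^2=\exp\int_{-1/2}^{1/2}\log S(f)\,df
\end{equation}
be the error of predicting $X_0$ from its entire past. Let $D$ be the least mean squared error of estimating $X_0$ from $\{X_n^*\}_{n\in\ZZ}$. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:intro}
\sigma^2-\frac{\Delta^2}{12}\;\le\; D\;\le\;6(P+\Delta^2)\,e^{-\kappa\Delta^2/\sigma^2},
\end{equation}
where $\kappa>0$ depends only on $P/\Delta^2$. In particular, folding is lossless for every $\Delta$ if and only if $\int\log S=-\infty$.

This criterion replaces the Nyquist condition. Suppose that the spectrum of a continuous-time ergodic Gaussian signal is carried by a Borel set of measure less than $1/T_s$. Then the aliased spectrum misses a set of positive measure, so the samples can be unfolded. The set may be unbounded, and the aliased spectrum need not have a gap. The criterion also decides what happens exactly at the Nyquist rate. There, a density that vanishes like $\exp(-1/(W-|f|))$ at the band edge can be unfolded for every $\Delta$, whereas a raised cosine cannot.

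The upper bound in~\eqref{eq:intro} also holds for many non-Gaussian signals, including linearly modulated data and dithered quantization noise. For Gaussian signals the decoder need not know the spectrum. See Section~\ref{sec:disc}.

\subsection{Related Work}

Bhandari, Krahmer and Raskar~\cite{bkr21} introduced unlimited sampling. Their algorithm recovers bounded bandlimited signals up to a constant, given sufficient oversampling, and its requirements were relaxed in~\cite{yan25}. Uniqueness at every rate above the Nyquist rate, for finite-energy signals, is due to~\cite{ro19} and~\cite{bk19}. Romero and Shafkulovska~\cite{rs26} recently proved that this recovery is unstable without an energy bound and stable with one, and extended the latter result to nonuniform sampling. All of these works assume a band limit.

Folding of stationary processes goes back to modulo-PCM~\cite{er79}. Ordentlich et al.~\cite{othsw18} showed that $\Delta$ should scale with the prediction error of the quantized process. Their decoder is given the preceding samples unfolded, and its distortion is conditioned on the event that no overload occurs. The blind converter of Weiss et al.~\cite{whow22} obtains its first unfolded samples by starting at a low analog gain. Here the converter is fixed, no sample is given unfolded, and all errors are counted.

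The closest mathematical result is due to Borichev, Sodin and Weiss~\cite{bsw18}, who extended a theorem of Szeg\H{o} and Helson. They proved that an integer-valued stationary process has periodic realizations if its order-$m$ mean squared prediction errors are summable over $m$. Applied to the difference of two candidate signals, their theorem already gives $D=0$ under this condition, and hence above the Nyquist rate. Summability is strictly stronger than $\sigma=0$, as they show, and it never holds in the presence of white noise. Nor can it be weakened to $\sigma=0$ by second-order arguments. The $\pm\Delta$-valued Thue--Morse process has a singular continuous spectrum~\cite{queffelec}, so it has $\sigma=0$, and it folds to zero. By~\eqref{eq:intro}, the Gaussian process with the same spectrum is recovered exactly.

Garban and Sep\'ulveda~\cite{gs20} found a phase transition for recovering the planar Gaussian free field from its folded values. Like them, we compare two conditionally independent copies of the signal. Lemma~\ref{lem:dv} below is a standard transportation bound~\cite{blm}. Lemma~\ref{lem:ac} can be read as a quantitative form of the disjointness of Bernoulli and zero-entropy processes~\cite{furstenberg}. Relating information to causal estimation error is also standard~\cite{gsv05}. To our knowledge, the criterion, the upper bound in~\eqref{eq:intro} and the construction in Sections~\ref{sec:weights} and~\ref{sec:band} are new.

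\subsection{Recovery Without a Starting Point}

The sequential algorithm cannot be used directly. A predictor of fixed length has an unbounded error, so it eventually fails, and every later prediction inherits the mistake. Instead, take two signals with the same folded samples. Their difference, divided by $\Delta$, is an integer-valued process $K$, and we want to show that $K$ is small.

Two facts work against each other. First, $K$ is predictable and integer-valued, so rounding its prediction almost always gives the exact value. Hence $K$ carries very little information. Second, $K$ is sub-Gaussian. Hence any component of $K$ that an observer can estimate must be paid for in information, in proportion to its energy relative to the spectrum. Comparing the two quantities per sample controls $K$ on the frequencies where $S$ is bounded.

This comparison says nothing about a singular spectrum, for which both quantities vanish per sample. For the same reason it is not uniform over spectra with narrow peaks. To treat these we let a fictitious observer watch $K$ through Gaussian noise whose level varies in time. The level is tuned so that the observer's linear prediction error stays near a small constant $a$. Each unit of signal-to-noise ratio then reveals an energy that is polynomial in $a$, but only about $e^{-c/a}$ of information. Ergodicity forces the observer to keep spending forever, so the cost of the first few samples becomes negligible, and we reach a contradiction unless $K$ is small.

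\section{The unfolding theorem}

\subsection{Setting and Notation}

Let $\TT=\RR/\ZZ$ and $\chi_n(f)=e^{2\pi i nf}$. A \emph{spectrum} is a finite measure $\mu$ on $\TT$ that is invariant under $f\mapsto-f$. We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, put $P=\mu(\TT)$, let $S$ be the (even) density of the absolutely continuous part, and define $\sigma$ by~\eqref{eq:sigma}. When $\sigma=0$ we read $e^{-c/\sigma^2}$ as $0$. We write $V^N=(V_1,\ldots,V_N)$, and $\rnd{u}$ for an integer nearest to $u$. Entropies are in nats.

We use three classical facts. The Szeg\H{o}--Kolmogorov theorem~\cite{simon} states that for every spectrum,
\begin{equation}\label{eq:szego}
\min_{h\in\RR^m}\Big\|\chi_0-\sum_{j=1}^m h_j\chi_{-j}\Big\|_\mu^2\;\downarrow\;\sigma^2
\quad\text{as } m\to\infty .
\end{equation}
Wiener's lemma~\cite{katznelson} states that $\frac1N\sum_{j=1}^N|\int\chi_j\,d\mu|^2\to0$ if $\mu$ has no atoms. Finally, a stationary Gaussian process is ergodic if and only if its spectrum has no atoms~\cite{cfs}.

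\begin{definition}
The class $\cC(\mu)$ consists of the real, strictly stationary processes $X$ such that, for every finitely supported real sequence $h$,
\[
\EE\exp\Big(\sum_n h_nX_n\Big)\le\exp\Big(\frac12\Big\|\sum_n h_n\chi_n\Big\|_\mu^2\Big).
\]
\end{definition}

The centered Gaussian process with spectrum $\mu$ belongs to $\cC(\mu)$. By Hoeffding's lemma, passing i.i.d.\ centered symbols in $[-1,1]$ through a filter with frequency response $G$ gives a member of $\cC(|G|^2df)$. A sum of independent members of $\cC(\mu_1)$ and $\cC(\mu_2)$ lies in $\cC(\mu_1+\mu_2)$.

Expanding the definition at $h=0$ shows that $X\in\cC(\mu)$ is centered and that its own spectrum is $\nu=M\mu$, for an even Borel function $M:\TT\to[0,1]$. The linear map $\chi_n\mapsto X_n$ extends by continuity to a map $\varphi\mapsto X(\varphi)$ on the functions $\varphi\in L^2(\mu)$ with $\varphi(-f)=\overline{\varphi(f)}$. By Fatou's lemma, $\EE e^{X(\varphi)}\le e^{\|\varphi\|_\mu^2/2}$. For a symmetric Borel set $B$, let $X^B_n=X(\mathbf 1_B\chi_n)$ be the part of $X$ in the band $B$. Then $X^B\in\cC(\mu|_B)$, its spectrum is $\nu|_B$, and
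\[
\EE(X_n-X_n^B)^2=\nu(B^c).
\]

The quantity we study is
\[
D=\EE\big(X_0-\EE[X_0\mid X^*]\big)^2,\qquad X^*=\{X_n^*\}_{n\in\ZZ}.
\]
By stationarity, $D=0$ means that all of $X$ is almost surely a function of $X^*$.

\subsection{The general recipe}\label{sec:recipe}

Let $X\in\cC(\mu)$, and let $X'$ be a copy of $X$ that is drawn conditionally independently given $X^*$. The pair $(X,X')$ is stationary, and $K=(X-X')/\Delta$ is integer-valued. Conditional independence and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:copies}
D=\tfrac12\Delta^2\,\EE K_0^2,\qquad K\in\cC(4\mu/\Delta^2).
\end{equation}

It thus suffices to bound the power of an integer-valued sub-Gaussian process. Until Theorem~\ref{thm:main}, we rename the spectrum and let $K$ be any integer-valued member of $\cC(\mu)$, with spectrum $\nu=M\mu$. There are three tasks:
\begin{enumerate}
\item Bound $\nu$ on the frequencies where $S$ is not large (Section~\ref{sec:ac}).
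\item Design the observer's signal-to-noise ratios for a given band $B$ (Section~\ref{sec:weights}).
\item Choose $B$ so that little of $K$ lies outside it, and compare the observer's information with the energy it reveals (Section~\ref{sec:band}).
\end{enumerate}

\subsection{Background on sub-Gaussian variables}

\begin{lemma}\label{lem:dv}
Let $A$ be positive definite, and let $V$ be a random vector with $\EE e^{h^TV}\le e^{h^TAh/2}$ for all $h$. For any random $U$, the estimate $\bar V=\EE[V\mid U]$ satisfies
\[
\EE\big[\bar V^TA^{-1}\bar V\big]\le 2I(V;U).
\]
\end{lemma}
\begin{proof}
By the Donsker--Varadhan inequality, the divergence of the law of $V$ given $U=u$ from the law of $V$ is at least $h^T\bar V(u)-h^TAh/2$, for every $h$. Take $h=A^{-1}\bar V(u)$ and average over $u$.
\end{proof}

Call $Z$ \emph{$p$-sub-Gaussian} if $\EE e^{hZ}\le e^{ph^2/2}$ for all real $h$. The next lemma is the only place where rounding is analyzed.

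\begin{lemma}\label{lem:round}
Let $k$ be an integer-valued and $u$ a real random variable. Suppose that $k-u=Z+Z'$, where $Z$ is $p$-sub-Gaussian and $p\le1/32$. Then
\[
\EE(k-\rnd{u})^2\le 4e^{-1/(32p)}+16\,\EE Z'^2 .
\]
\end{lemma}
\begin{proof}
If $k\ne\rnd u$, then $|k-u|\ge1/2$, and so
\[
1\le|k-\rnd u|\le2|k-u|\le4\max(|Z|,|Z'|).
\]
Hence $(k-\rnd u)^2\le16Z^2\mathbf 1_{\{|Z|\ge1/4\}}+16Z'^2$. Integrating the tail bound $\Pr(|Z|\ge y)\le2e^{-y^2/2p}$ gives
$\EE Z^2\mathbf 1_{\{|Z|\ge1/4\}}\le(\frac18+4p)e^{-1/(32p)}$.
\end{proof}

\subsection{The Bounded Part of the Spectrum}\label{sec:ac}

\begin{lemma}\label{lem:ac}
If $\sigma^2<1/32$, then for every $\Lambda>0$,
\[
\int_{\{S\le\Lambda\}}MS\,df\le10\Lambda\,e^{-1/(64\sigma^2)} .
\]
\end{lemma}
\begin{proof}
Fix $p\in(\sigma^2,1/32)$ and put $\lambda=1/(32p)>1$. By~\eqref{eq:szego} there is a predictor $u_n=\sum_{j=1}^mh_jK_{n-j}$ such that $K_n-u_n$ is $p$-sub-Gaussian. By Lemma~\ref{lem:round}, $J_n=K_n-\rnd{u_n}$ satisfies $\EE J_n^2\le4e^{-\lambda}$. Gibbs' inequality gives
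\[
H(J_n)\le\lambda\EE J_n^2+\log\sum_{j\in\ZZ}e^{-\lambda j^2}
\le4(\lambda+1)e^{-\lambda}\le5e^{-\lambda/2}.
\]
It also gives $H(K_0)<\infty$. Since $K^N$ is determined by $K^m$ and $J_{m+1},\ldots,J_N$, letting $p\downarrow\sigma^2$ yields
\begin{equation}\label{eq:entropy}
\limsup_{N\to\infty}H(K^N)/N\le5e^{-1/(64\sigma^2)} .
\end{equation}

Remove from $\{S\le\Lambda\}$ a symmetric Lebesgue-null set that carries the singular part of $\mu$. Call the result $E$, and let $V=K^E$. By Parseval's identity, $V^N$ satisfies the hypothesis of Lemma~\ref{lem:dv} with $A=\Lambda I$. Taking $U=K^N$, we get
\[
\sum_{n=1}^N\EE\big(\EE[V_n\mid K^N]\big)^2\le2\Lambda H(K^N).
\]
Now $V_n$ is a function of $K$. By stationarity and martingale convergence, the $n$th term tends to $\EE V_0^2=\nu(E)$ as $n$ and $N-n$ tend to infinity. Divide by $N$ and use~\eqref{eq:entropy}.
\end{proof}

If $\mu$ is absolutely continuous and $\sigma=0$, Lemma~\ref{lem:ac} already gives $K=0$. The next two subsections handle singular spectra, and make the bound uniform in the shape of the spectrum.

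\subsection{Choosing the Weights}\label{sec:weights}

Let $\omega$ be a spectrum. Given weights $\gamma_1,\gamma_2,\ldots\ge0$, put $G_N=\sum_{n\le N}\gamma_n$ and
\begin{equation}\label{eq:cn}
c_n=\min_{h\in\RR^{n-1}}\Big\{\Big\|\chi_n-\sum_{j<n}h_j\sqrt{\gamma_j}\,\chi_j\Big\|_\omega^2+\sum_{j<n}h_j^2\Big\}.
\end{equation}
This is the error of linearly predicting the $n$th sample of a process with spectrum $\omega$, when the $j$th sample has been seen in white noise of variance $1/\gamma_j$. It is continuous and nonincreasing in each weight.

We need weights that keep $c_n$ small, but that are not spent at times when $c_n$ is much smaller than required.

\begin{lemma}\label{lem:weights}
Let $0<a\le1$. Suppose that the non-atomic part $\omega_c$ of $\omega$ has mass greater than $ea$, and that the density $S_\omega$ of its absolutely continuous part satisfies
\[
\int\log(1+S_\omega)\,df<\log(1+a).
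\]
Then there are an integer $m$ and weights $\gamma_n\in[0,5]$ such that
\begin{enumerate}
\item[(a)] $c_n\le ea$ for all $n>m$;
\item[(b)] $\sum_{n\le N}\log(1+\gamma_nc_n)\ge aG_N/30$ whenever $m$ divides $N$;
\item[(c)] $G_N\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
When all weights equal $1$, the number $1+c_{m+1}$ is the order-$m$ prediction error of the spectrum $\omega+df$. By~\eqref{eq:szego} it tends to a limit smaller than $1+a$. So we can fix $m$ such that, for any weights,
\begin{equation}\label{eq:reset}
\gamma_{n-m},\ldots,\gamma_{n-1}\ge1\quad\Longrightarrow\quad c_n\le a .
\end{equation}
Put $n_k=km+1$ for $k\ge0$, and call $\{n_k,\ldots,n_{k+1}-1\}$ the $k$th block. We take
\[
\gamma_n=\sum_{k:\,n_k\le n}b_k\,e^{-(n-n_k)/m}.
\]
The number $c_{n_{k+1}}$ depends only on $b_0,\ldots,b_k$. Inductively, let $b_k$ be the least nonnegative number for which $c_{n_{k+1}}\le a$. By~\eqref{eq:reset} we have $b_k\le e$, and therefore $\gamma_n\le e/(1-e^{-1})<5$. By continuity, $c_{n_{k+1}}=a$ whenever $b_k>0$.

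The weights satisfy $\gamma_{j+1}\ge e^{-1/m}\gamma_j$. Let $h$ be optimal for $c_n$. As a candidate for $c_{n+1}$, take $h'_1=0$ and $h'_{j+1}=h_j\sqrt{\gamma_j/\gamma_{j+1}}$, with $h'_{j+1}=0$ if $\gamma_j=0$. The function inside the norm in~\eqref{eq:cn} is multiplied by $\chi_1$, which leaves the norm unchanged. The second term grows by a factor of at most $e^{1/m}$. Thus
\begin{equation}\label{eq:slow}
c_{n+1}\le e^{1/m}c_n\qquad\text{for all }n\ge1.
\end{equation}
Applying~\eqref{eq:slow} forward from $n_k$, for $k\ge1$, proves (a).

If $b_k>0$, apply~\eqref{eq:slow} backward from $n_{k+1}$. Throughout the $k$th block this gives $c_n\ge a/e$, and also $\gamma_n\ge b_k/e$. Since $\log(1+y)\ge y/2$ on $[0,1]$, the block contributes at least $mab_k/(2e^2)$ to the sum in (b). On the other hand, $b_k$ contributes at most $b_k/(1-e^{-1/m})\le2mb_k$ to $G_N$. As $4e^2<30$, this proves (b).

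Finally, let $r(j)=\int\chi_j\,d\omega_c$. In~\eqref{eq:cn}, replace $\omega$ by $\omega_c$, expand the square and drop its nonnegative quadratic term. Minimizing what remains gives
\[
c_n\ge\omega_c(\TT)-\sum_{j<n}\gamma_j\,r(n-j)^2 .
\]
The average of the last sum over $n\le N$ is at most $G_N\cdot\frac1N\sum_{j=1}^Nr(j)^2$. If $G_N$ were bounded, this would tend to zero by Wiener's lemma. Then $\limsup c_n\ge\omega_c(\TT)>ea$, contrary to (a). This proves (c).
\end{proof}

\subsection{Choosing the Band}\label{sec:band}

The band will be a level set of $M$. Inside it $K$ must not be too weak relative to $\mu$, and outside it $K$ must have little power. An averaging argument finds a level at which both hold. We do not optimize constants. Put
\begin{gather*}
\delta=10^{-5},\qquad Q=e^{3P/\delta},\\
\ell_0=40+4\log(1+P),\qquad\kappa_0(P)=\frac1{192\,Q\,\ell_0}.
\end{gather*}

\begin{proposition}\label{prop:integer}
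Let $K\in\cC(\mu)$ be integer-valued. If $\mu$ has no atoms, then
\[
\EE K_0^2\le e(1+P)\,e^{-\kappa_0(P)/\sigma^2}.
\]
If $\mu$ is any spectrum with $\sigma=0$, then the spectrum of $K$ is purely atomic.
\end{proposition}

\begin{proof}
We may assume $P>0$. Let $\mu_c$ be the non-atomic part of $\mu$. In Steps 1--4, $L$ is any number with
\begin{equation}\label{eq:L}
L\ge\ell_0,\qquad192\,QL\sigma^2\le1 .
\end{equation}

\emph{Step 1: the level.} For real $\ell$ define
\[
\eta(\ell)=\int_{\{M>0\}}e^{-|\ell+\log M|}\,d\mu .
\]
By Fubini's theorem, $\int_\RR\eta(\ell)\,d\ell\le2P$, whereas $\int_L^{QL}(\delta/\ell)\,d\ell=3P$. So we can fix $\ell\in[L,QL]$ with $\eta:=\eta(\ell)\le\delta/\ell$. Let
\[
B=\{M\ge e^{-\ell}\},\qquad a=\frac1{200\,\ell}.
\]
Splitting the integral for $\eta$ over $B^c$ and $B$ gives
\begin{equation}\label{eq:level}
\nu(B^c)\le e^{-\ell}\eta,\qquad\int_B\frac{d\mu}{M}\le e^{\ell}\eta .
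\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\mu_c(B)\le ea .
\end{equation}
In Steps 2--4 we assume the opposite and derive a contradiction.

\emph{Step 2: the observer.} By~\eqref{eq:L}, $1/(64\sigma^2)\ge3\ell$. Use $\log(1+S)\le e^{\ell}MS$ on $B\cap\{S\le e^\ell\}$, and $\log(1+S)\le\sqrt S\le e^{-\ell/2}S$ on $\{S>e^\ell\}$. Lemma~\ref{lem:ac} with $\Lambda=e^\ell$ then gives
\[
\int_B\log(1+S)\,df\le10e^{-\ell}+Pe^{-\ell/2}.
\]
Since $\ell\ge\ell_0$, the right side is at most $e^{-\ell/4}<a/2\le\log(1+a)$. Hence Lemma~\ref{lem:weights} applies to $\omega=\mu|_B$, and supplies $m$ and weights $\gamma_n$.

Let $V=K^B$, let $W_n$ be i.i.d.\ standard Gaussians independent of $K$, and set
\[
U_n=\sqrt{\gamma_n}\,V_n+W_n,\qquad q_n=\EE\big(V_n-\EE[V_n\mid U^{n-1}]\big)^2 .
\]
For $n\le m$ we use $q_n\le P$. For $n>m$, let $h$ attain the minimum in~\eqref{eq:cn} and put $u_n=\sum_{j<n}h_jU_j$. Then $V_n-u_n$ is $c_n$-sub-Gaussian, and $c_n\le ea\le1/(64\ell)$. Apply Lemma~\ref{lem:round} to
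\[
K_n-u_n=(V_n-u_n)+(K_n-V_n).
\]
It gives $\EE(K_n-\rnd{u_n})^2\le4e^{-2\ell}+16\nu(B^c)$. Estimating $V_n$ by $\rnd{u_n}$ and using~\eqref{eq:level}, we obtain
\begin{equation}\label{eq:q}
q_n\le q:=8e^{-2\ell}+34e^{-\ell}\eta\qquad(n>m).
\end{equation}

\emph{Step 3: information bounds energy.} Fix a multiple $N$ of $m$. The variable $U_n-\EE[U_n\mid U^{n-1}]$ has variance $1+\gamma_nq_n$. The chain rule and the Gaussian bound on differential entropy therefore give
\[
2I(V^N;U^N)\le\sum_{n\le N}\log(1+\gamma_nq_n)\le\sum_{n\le N}\gamma_nq_n .
\]
Let $\tilde V=(\sqrt{\gamma_n}V_n)_{n\le N}$ and $\bar V=\EE[\tilde V\mid U^N]$. Let $A$ be the Gram matrix of the functions $\sqrt{\gamma_n}\chi_n$, $n\le N$, in $L^2(\mu|_B)$. It is real and positive semidefinite, and Lemma~\ref{lem:dv} applies to $\tilde V$ with the matrix $I+A$. Moreover $\EE|\tilde V-\bar V|^2\le\sum_n\gamma_nq_n$, since further observations cannot increase the estimation error. By the orthogonality of $\bar V$ and $\tilde V-\bar V$,
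\begin{align}
\EE\big[\tilde V^T(I+A)^{-1}\tilde V\big]
&\le2I(V^N;U^N)+\EE|\tilde V-\bar V|^2\nonumber\\
&\le2\,(qG_N+5mP).\label{eq:upper}
\end{align}

\emph{Step 4: the energy is large.} Let $v_1,\ldots,v_N$ be orthonormal eigenvectors of $A$, with eigenvalues $\lambda_i$. Put $\varphi_i=\sum_nv_{i,n}\sqrt{\gamma_n}\chi_n$ and
\[
\alpha_i=\int_B|\varphi_i|^2M\,d\mu,\qquad\beta_i=\int_B\frac{|\varphi_i|^2}{M}\,d\mu .
\]
Then $\alpha_i=\EE(v_i^T\tilde V)^2$, so the left side of~\eqref{eq:upper} equals $\sum_i\alpha_i/(1+\lambda_i)$. Orthonormality gives $\sum_i|\varphi_i|^2=G_N$ at every frequency, so $\sum_i\beta_i\le e^\ell\eta\,G_N$ by~\eqref{eq:level}. Also
\[
\lambda_i=\int_B|\varphi_i|^2d\mu\le\sqrt{\alpha_i\beta_i}.
\]
From $\log(1+\lambda)\le\lambda/\sqrt{1+\lambda}$ and the Cauchy--Schwarz inequality we get
\[
\big(\log\det(I+A)\big)^2\le\sum_i\frac{\alpha_i}{1+\lambda_i}\,\sum_i\beta_i .
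\]
By~\eqref{eq:cn}, the successive Schur complements of $I+A$ are the numbers $1+\gamma_nc_n$. So Lemma~\ref{lem:weights}(b) gives $\log\det(I+A)\ge aG_N/30$, and therefore
\[
\frac{a^2G_N^2}{900}\le2\,(qG_N+5mP)\,e^\ell\eta\,G_N .
\]
Divide by $G_N^2$ and let $N\to\infty$, using Lemma~\ref{lem:weights}(c). Since both $\eta$ and $e^{-\ell}$ are at most $\delta/\ell$,
\[
\frac1{3.6\cdot10^7\,\ell^2}=\frac{a^2}{900}\le2\eta\,(8e^{-\ell}+34\eta)\le\frac{84\,\delta^2}{\ell^2}.
\]
This is false for $\delta=10^{-5}$, which proves~\eqref{eq:claim}.

\emph{Step 5: conclusion.} If $\sigma=0$, then~\eqref{eq:L} allows every $L\ge\ell_0$. So~\eqref{eq:claim} holds for arbitrarily large $\ell$, and $\mu_c(\{M>0\})=0$. This is the second assertion, and it implies the first when $\sigma=0$.

Now let $\sigma>0$ and $\mu=\mu_c$. If $\kappa_0/\sigma^2<1$, the first assertion follows from $\EE K_0^2\le P$. Otherwise $L=\ell_0\kappa_0/\sigma^2$ satisfies~\eqref{eq:L}. By~\eqref{eq:claim}, $K_0^B$ is $1/(64\ell)$-sub-Gaussian. Lemma~\ref{lem:round} with $u=0$ and~\eqref{eq:level} give
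\[
\EE K_0^2\le4e^{-2\ell}+16e^{-\ell}\eta\le e^{-\ell}\le e^{-\kappa_0/\sigma^2},
\]
as required.
\end{proof}

We now return to the signal $X$ and state the main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be a spectrum without atoms, let $\Delta>0$, and put $\kappa=\frac14\kappa_0(4P/\Delta^2)$.
\begin{enumerate}
\item[(a)] Every $X\in\cC(\mu)$ satisfies
\[
D\le6(P+\Delta^2)\,e^{-\kappa\Delta^2/\sigma^2}.
\]
\item[(b)] The centered Gaussian process with spectrum $\mu$ satisfies $D\ge\sigma^2-\Delta^2/12$.
\end{enumerate}
Consequently, a centered ergodic stationary Gaussian process is almost surely determined by its folded samples for every $\Delta>0$ if and only if $\int\log S\,df=-\infty$.
\end{theorem}
\begin{proof}
The spectrum $4\mu/\Delta^2$ has mass $4P/\Delta^2$ and prediction error $4\sigma^2/\Delta^2$. So (a) follows from~\eqref{eq:copies} and Proposition~\ref{prop:integer}.

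For (b), assume $\sigma>0$, and write $\mathsf h$ for differential entropy. By~\eqref{eq:szego}, $\mathsf h(X^N)\ge\frac N2\log(2\pi e\sigma^2)$. Let $Y=(X_1^*,\ldots,X_N^*)$. Given $Y$, each $X_n$ lies in a known coset of $\Delta\ZZ$, and
\[
\mathsf h(X^N)=\mathsf h(Y)+H(X^N|Y)\le\sum_{n\le N}\big(\log\Delta+H(X_n|Y)\big).
\]
Let $Z$ be independent of $X$ and uniform on $[-\Delta/2,\Delta/2)$. The $n$th summand equals $\mathsf h(X_n+Z\mid Y)$. This is at most $\frac12\log\big(2\pi e(D_{n,N}+\Delta^2/12)\big)$, where $D_{n,N}$ is the least mean squared error of estimating $X_n$ from $Y$. By concavity of the logarithm,
\[
\sigma^2\le\frac{\Delta^2}{12}+\frac1N\sum_{n\le N}D_{n,N}.
\]
By stationarity and martingale convergence, the average tends to $D$.

If $\sigma=0$, then (a) gives $D=0$ for every $\Delta$. If $\sigma>0$, then (b) gives $D>0$ for every $\Delta<\sqrt{12}\,\sigma$.
\end{proof}

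Atoms must be excluded, since a Gaussian constant offset cannot be recovered from its folded value. They are, however, the only obstacle when $\sigma=0$. The spectrum of the error $X_n-\EE[X_n\mid X^*]$ is $\Delta^2/2$ times that of $K$. By Proposition~\ref{prop:integer}, it then consists of spectral lines alone.

\section{Discussion on Decoders and Quantization Noise}\label{sec:disc}

\subsection{Decoders}

The conditional mean depends on the law of $X$ and on infinitely many samples. The next corollary shows that less is enough.

\begin{corollary}\label{cor:dec}
Fix $\Delta>0$.
\begin{enumerate}
\item[(a)] Let $\mu$ have no atoms and let $\epsilon>0$. There are an integer $w$ and a continuous function $g$, $\Delta$-periodic in each variable, such that for every $X\in\cC(\mu)$ the estimate $g(X^*_{-w},\ldots,X^*_w)$ of $X_0$ attains the bound of Theorem~\ref{thm:main}(a) up to $\epsilon$.
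\item[(b)] A single function of $X^*$, not depending on the spectrum, attains the error $D$ for every centered ergodic stationary Gaussian process.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The laws in $\cC(\mu)$ form a convex set that is tight and weakly closed, hence compact. The error $\EE(X_0-g)^2$ is convex in $g$ and affine in the law. It is also continuous in the law, because $X_0^2$ is uniformly integrable over the class. By Fan's minimax theorem~\cite{fan}, we may exchange the infimum over $g$ (and $w$) with the maximum over laws. For a fixed law the infimum is $D$, since the functions $g$ are dense among the square-integrable functions of $X^*$.

(b) Let $r_j=\EE X_0X_j$. By ergodicity, the time averages of $\cos(2\pi X_n^*/\Delta)$ and $\cos(2\pi(X_n^*-X_{n+j}^*)/\Delta)$ converge almost surely to $e^{-2\pi^2r_0/\Delta^2}$ and $e^{-4\pi^2(r_0-r_j)/\Delta^2}$. So $X^*$ reveals the covariance. With it the decoder computes $\EE[X_0\mid X^*_{-w},\ldots,X^*_w]$ and lets $w\to\infty$.
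\end{proof}

The decoder in (a) is a sliding window, so its errors do not propagate. It is uniformly continuous, so it also tolerates any sufficiently small perturbation of the folded samples.

For bounded densities we can name a decoder and obtain the sharp exponent. Let $\Sigma_N$ be the matrix with entries $\int\chi_{j-k}\,d\mu$, $1\le j,k\le N$. Let $\hat X$ minimize $x^T\Sigma_N^{-1}x$ among the $x\in\RR^N$ that agree with the folded samples modulo $\Delta$. For Gaussian signals this is the maximum-likelihood sequence decoder proposed in~\cite{er79}. We analyze it by a union bound over error sequences, in the spirit of~\cite{forney}.

\begin{proposition}\label{prop:ml}
Let $\mu=S\,df\ne0$ with $S\le S_{\max}$, and let $X\in\cC(\mu)$. If $\rho=\Delta^2/\sigma^2\ge16$, then
\[
D\le\limsup_{N\to\infty}\frac1N\,\EE|X^N-\hat X|^2\le6S_{\max}\,\rho\,e^{-\rho/8},
\]
where the right side is $0$ if $\sigma=0$.
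\end{proposition}
\begin{proof}
The first inequality holds because the conditional mean is optimal. Write $\|x\|^2=x^T\Sigma_N^{-1}x$, so that $|x|^2\le S_{\max}\|x\|^2$. If $X^N-\hat X=k\in\Delta\ZZ^N$, then $k^T\Sigma_N^{-1}X^N\ge\|k\|^2/2$. By the Chernoff bound this has probability at most $e^{-\|k\|^2/8}$. So for $0<\lambda<1/8$,
\[
\EE e^{\lambda\|X^N-\hat X\|^2}\le\sum_{k\in\Delta\ZZ^N}e^{-(1/8-\lambda)\|k\|^2}.
\]
The Cholesky factorization gives $\|k\|^2=\sum_n(k_n-y_n)^2/\sigma_n^2$. Here $y_n$ depends only on $k_1,\ldots,k_{n-1}$, and $\sigma_n^2\downarrow\sigma^2$ by~\eqref{eq:szego}. By Poisson summation, $\sum_{j\in\ZZ}e^{-u(j-y)^2}$ is at most its value $\vartheta(u)$ at $y=0$. Sum over $k_N,\ldots,k_1$ in this order and apply Jensen's inequality, to get
\[
\EE|X^N-\hat X|^2\le\frac{S_{\max}}\lambda\sum_{n\le N}\log\vartheta\Big(\big(\tfrac18-\lambda\big)\frac{\Delta^2}{\sigma_n^2}\Big).
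\]
If $\sigma=0$, the summands tend to zero. Otherwise take $\lambda=1/\rho$. The arguments of $\vartheta$ then tend to $\rho/8-1\ge1$, and $\log\vartheta(u)\le2.2e^{-u}$ for $u\ge1$.
\end{proof}

The exponent $1/8$ cannot be improved for the class. For white Gaussian noise, the event $|X_0-\Delta/2|\le\sigma^2/\Delta$ has probability of order $\rho^{-1/2}e^{-\rho/8}$. On this event $X_0$ and $X_0-\Delta$ are almost equally plausible, so the conditional variance is of order $\Delta^2$.

\subsection{Quantization noise}

Consider an $R$-bit modulo ADC with step $d$, so that $\Delta=2^Rd$. With subtractive dither its output is $(X_n+Z_n)^*$, where the $Z_n$ are i.i.d., uniform on $[-d/2,d/2)$ and independent of $X$~\cite{othsw18}. Put $s=d^2/12$. Each $Z_n$ is $s$-sub-Gaussian, so $X+Z\in\cC(\mu+s\,df)$ whenever $X\in\cC(\mu)$. For this spectrum,
\[
\frac{\Delta^2}{\sigma^2}=12\cdot4^{R-R_0},\qquad R_0=\frac12\int\log_2\Big(1+\frac Ss\Big)df .
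\]
By Theorem~\ref{thm:main}, for a given ratio of power to $\Delta^2$, the unfolding error decays doubly exponentially in the number of bits beyond $R_0$, uniformly over all spectra without atoms.

Suppose now that $\mu=S\,df$ with $S\le S_{\max}$. Without folding, the Wiener filter $S/(S+s)$ would recover $X$ with distortion at most $D_0=\int Ss/(S+s)\,df$. With folding, apply the same filter to the conditional mean of $X+Z$. The filter has gain at most one, so the distortion is at most $(\sqrt{D_0}+\sqrt D)^2$. Since $6\rho e^{-\rho/8}\le36e^{-\rho/16}$, Proposition~\ref{prop:ml} shows that the distortion is at most $(1+\epsilon)^2D_0$, for $0<\epsilon\le1$, as soon as
\[
R\ge R_0+\frac12\log_2\Big(\frac43\log\frac{36(S_{\max}+s)}{\epsilon^2D_0}\Big).
\]
The pair $(R_0,D_0)$ is the one that governs the analysis in~\cite{othsw18}. For a Gaussian signal whose spectrum is flat on its support, it lies on the rate-distortion curve. Thus a doubly logarithmic number of extra bits removes both the need for unfolded samples and the conditioning on no overload.

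Several questions remain open. Our constant $\kappa$ is very small and decays exponentially in $P/\Delta^2$, and we do not know its true dependence. Proposition~\ref{prop:ml} requires a closest-lattice-point search, and we have no efficient decoder for general spectra. Finally, we have not characterized lossless folding for spectra with lines, or for fields in several dimensions.

\end{document}
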